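\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\LARGE\bf Entire Willmore Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We prove that an entire Willmore graph in
$\mathbb R^3$ with bounded gradient is a plane. No assumption is made on
its energy or its curvature. It is in fact enough that the gradient be
$o(|x|^{1/2})$ on the set where the mean curvature vanishes. We also obtain
an interior curvature estimate of Heinz type, and we show that the Willmore
energy of a non-planar entire Willmore graph would have to grow at least
linearly.

\medskip\noindent MSC 2020: 53A05, 53C42, 35B53\\
Keywords: Willmore surface, Bernstein theorem, curvature estimate.

\section*{Introduction}

Let $M$ be an oriented surface immersed in $\mathbb R^3$, with unit normal
$\nu$, second fundamental form $h$, mean curvature $H={\rm tr}\,h$ and Gauss
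curvature $K$. It is called a Willmore surface if it is critical for
$\int H^2dA$, that is, if
\begin{equation}\label{W}
\Delta H+qH=0,\qquad q=|h|^2-\tfrac12H^2=\tfrac12H^2-2K\geq0 .
\end{equation}
For a graph $x_3=f(x)$, $x=(x_1,x_2)$, this is an equation of fourth order
for $f$. The Bernstein problem asks whether a solution defined on all of
$\mathbb R^2$ must be affine. Chen and Lamm \cite{CL} proved this when
$\int|h|^2dA<\infty$, Luo and Sun \cite{LS} when $\int H^2dA<\infty$, and
Chen and Li \cite{ChLi} when $f$ is radial. As far as we know, the question
has been open even when $Df$ is bounded. For minimal graphs that case
follows from Moser's Harnack inequality \cite{Mo}, which is not available
for equations of fourth order.

Let $D_R$ be the disc $|x|<R$. For a Willmore graph over $\overline D_R$ we
put
$$\Lambda(R)=\sup\left\{\sqrt{1+|Df(x)|^2}\ :\ |x|\leq R,\ H(x)=0\right\},$$
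and $\Lambda(R)=1$ if $H$ has no zero there. We prove the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $f:\mathbb R^2\to\mathbb R$ be a
smooth function whose graph is a Willmore surface. If
$$\liminf_{R\to\infty}\frac{\Lambda(R)}{\sqrt R}=0,$$
then $f$ is affine. In particular, $f$ is affine if $Df$ is bounded.}

\medskip\noindent{\bf Theorem 2.} {\it There is an absolute constant $C$
such that every smooth Willmore graph over a neighborhood of
$\overline D_R$ satisfies, at the point $p_0$ above the origin,
$$|h|(p_0)\leq C\,\frac{\Lambda(R)^3}{R}.$$}

\noindent{\bf Theorem 3.} {\it Let $f:\mathbb R^2\to\mathbb R$ be a smooth
function whose graph is a Willmore surface. Let $W(R)$ be the integral of
$H^2$ over the part of the graph where $|x|^2+f^2<R^2$. If
$\liminf_{R\to\infty}W(R)/R=0$, then $f$ is affine.}

\medskip Theorem 2 extends the estimate of Heinz \cite{He} for minimal
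graphs, at the price of the factor $\Lambda^3$. Unlike the
$\varepsilon$-regularity theorems of \cite{KS,Ri}, it needs no bound on the
energy. Theorem 3 contains the Bernstein theorems of \cite{CL,LS} for graphs
in $\mathbb R^3$. From Theorem 1 we deduce

\medskip\noindent{\bf Theorem 4.} {\it A complete, connected and oriented
Willmore surface in $\mathbb R^3$ whose Gauss image lies in a compact subset
of an open hemisphere is a plane. This fails for a closed hemisphere.}

\medskip The proof has some features in common with the work of Jia and Li \cite{JL}
on complete scalar flat affine K\"ahler manifolds. They read their fourth
order equation as a second order equation for a positive function $\rho$ and
study $\Phi=|\nabla\rho|^2/\rho^2$. They control the geometry of a ball by
the value at a weighted maximum, and they absorb the errors caused by the
cutoff into a term of higher degree. Here $\rho=|H|$. The new difficulty is
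that $\rho$ has zeros, and we have no pointwise inequality for $\Delta\Phi$.
The term of higher degree is supplied instead by a measure carried by the
zero set of $\rho$. We show that this measure is at least cubic in the
curvature, while a conservation law bounds it by terms which are only
quadratic.

\medskip\noindent{\bf Remark.} We do not solve the Bernstein problem for
arbitrary entire graphs. By Theorems 1 and 3, a counterexample would satisfy
$\Lambda(R)\geq c\sqrt R$ and $W(R)\geq cR$ for all large $R$. The role of
the zero set of $H$ is explained by the cylinder over Euler's rectangular
elastica, described in the proof of Theorem 4. This analytic Willmore
surface is the graph of a bounded continuous function on $\mathbb R^2$, and
it is vertical exactly where $H=0$.

\section{Fundamental formulas}

Let $X$ be the position vector of a Willmore surface $M$, with the sign
convention $\nabla^2X=h\,\nu$. The symbols $\nabla$, $\Delta$ and $B_a(p)$
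denote the gradient, the Laplacian and the open geodesic balls of the
induced metric, and $C$ denotes absolute constants. Put $f=X_3$ and
$v=\nu_3$. The Gauss, Weingarten and Codazzi equations give
\begin{equation}\label{basic}
\nabla f=e_3-v\nu,\qquad \Delta f=vH,\qquad
\Delta v=-|h|^2v-\langle\nabla H,\nabla f\rangle .
\end{equation}
A graph is always given its upward normal, so that $v=(1+|Df|^2)^{-1/2}$ and
$v\,dA=dx$. Set
$$J=v\nabla H-H\nabla v-\tfrac12H^2\nabla f .$$
By \eqref{basic} and \eqref{W},
\begin{equation}\label{divJ}
{\rm div}\,J=v\,(\Delta H+qH)=0 .
\end{equation}
This is the known conservation law for vertical translations (see
\cite{DD,Ri}). Where $H\neq0$ we have $J=-\frac12H^2\nabla z$, so that
\begin{equation}\label{z}
{\rm div}\,(H^2\nabla z)=0,\qquad z=f+\frac{2v}{H}.
\end{equation}
The function $z$ is the height of the center of the mean curvature sphere.

Let $\rho=|H|$ and $\rho_\varepsilon=(H^2+\varepsilon^2)^{1/2}$. As in the
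proof of Kato's inequality,
$$\Delta\rho_\varepsilon+\frac{qH^2}{\rho_\varepsilon}
=\frac{\varepsilon^2}{\rho_\varepsilon^3}|\nabla H|^2\geq0 .$$
The left side converges as a distribution when $\varepsilon\to0$. Hence the
right side, multiplied by $dA$, converges weakly to a nonnegative Radon
measure $\mu$, and
\begin{equation}\label{mu}
\Delta\rho+q\rho=\mu .
\end{equation}
The support of $\mu$ lies in $\{H=0\}$. If $M$ is dilated by a factor $t$,
then $\mu$ is divided by $t$. Next, \eqref{divJ} gives
$${\rm div}\Big(\frac{H}{\rho_\varepsilon}J\Big)
=v\,\frac{\varepsilon^2}{\rho_\varepsilon^3}|\nabla H|^2
-\frac{\varepsilon^2H}{\rho_\varepsilon^3}
\big\langle\nabla H,\nabla v+\tfrac12H\nabla f\big\rangle .$$
The factor $\varepsilon^2H/\rho_\varepsilon^3$ is bounded by $1$ and tends
to $0$ at every point. By dominated convergence,
\begin{equation}\label{vmu}
{\rm div}\big(v\nabla\rho-\rho\nabla v-\tfrac12\rho H\nabla f\big)=v\mu
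\end{equation}
in the sense of distributions.

Finally we recall a standard estimate. If $B_{1/t}(p)$ has compact closure
and $|h|\leq t$ on it, then
\begin{equation}\label{reg}
|\nabla^kh|(p)\leq C_k\,t^{k+1},\qquad k=1,2,\dots
\end{equation}
To see this, take $t=1$. Near $p$ the surface is a graph with bounded $C^2$
norm over a tangent disc of fixed radius. The $L^p$ estimates for \eqref{W}
bound $H$ in $C^{1,\alpha}$ on a smaller disc. The Schauder estimates for
the prescribed mean curvature equation then bound the graph in
$C^{3,\alpha}$, and one continues by induction.

\section{Estimate for $\Delta\rho$}

In this section we bound the measure $\mu=\Delta\rho+q\rho$ from below and
from above. We begin with the case in which it vanishes.

\medskip\noindent{\bf Proposition 1.} {\it Let $M$ be a complete, connected
and oriented Willmore surface with $v\geq0$. If $\mu=0$, then $M$ is a
plane.}

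\medskip\noindent{\bf Proof.} We may pass to the universal cover. By
\eqref{mu}, $\rho$ is nonnegative and superharmonic, so either $\rho\equiv0$
or $\rho>0$. In the first case we apply Osserman's theorem \cite{Os}: a
complete simply connected minimal surface in $\mathbb R^3$ whose Gauss map
omits an open set is a plane.

Suppose that $\rho>0$, and let $\Phi=|\nabla\rho|^2/\rho^2$. Then
$$\Delta\log\rho=-\Phi-q .$$
For a Lipschitz function $\eta$ with compact support this gives
$$\int(\Phi+q)\eta^2=2\int\eta\langle\nabla\eta,\nabla\log\rho\rangle
\leq\int\Phi\eta^2+\int|\nabla\eta|^2 .$$
Since $q\geq-2K$, we obtain
\begin{equation}\label{stab}
-2\int K\eta^2\leq\int|\nabla\eta|^2 .
\end{equation}
We now follow Fischer-Colbrie and Schoen \cite{FS}. Assume that $M$ is
conformally the unit disc, with metric $w^{-2}(d\xi_1^2+d\xi_2^2)$. Then
$K=\Delta\log w$ and $\int w^2dA=\pi$. Put $\eta=\chi w$ in \eqref{stab} and
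integrate by parts. The result is
$$3\int\chi^2|\nabla w|^2\leq
-2\int\chi w\langle\nabla\chi,\nabla w\rangle+\int w^2|\nabla\chi|^2 ,$$
and therefore
$$\int\chi^2|\nabla w|^2\leq\int w^2|\nabla\chi|^2
\leq\pi\sup|\nabla\chi|^2 .$$
By completeness we can take $\chi=1$ on $B_a(p)$ with $|\nabla\chi|\leq1/a$.
Letting $a\to\infty$ shows that $w$ is constant, which contradicts
completeness.

Hence $M$ is conformally the plane or the sphere, and the positive
superharmonic function $\rho$ is constant. Then $q\equiv0$, so $M$ is a
whole round sphere. This contradicts $v\geq0$. \hfill$\blacksquare$

\medskip\noindent{\bf Proposition 2.} {\it There are absolute constants
$N\geq1$ and $c>0$ with the following property. Let $M$ be a Willmore
surface with $v\geq0$. If $|h|(p)\geq t>0$ and $B_{N/t}(p)$ has compact
closure, then}
\begin{equation}\label{lower}
\mu\big(B_{N/t}(p)\big)\geq c\,t .
\end{equation}

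\noindent{\bf Proof.} Suppose that for every positive integer $j$ there are
$M$, $p$ and $t$ for which \eqref{lower} fails with $N=j$ and $c=1/j$. Let
$a=j/t$ and let $r$ be the distance from $p$. The function
$$F=(a-r)|h|$$
on $\overline{B_a(p)}$ has a maximum at some $p^*\in B_a(p)$. Put
$t^*=|h|(p^*)$ and $d=a-r(p^*)$. From $F(p^*)\geq F(p)$ we get
$$d\,t^*\geq j,\qquad t^*\geq t .$$
On $B_{d/2}(p^*)$ we have $a-r\geq d/2$, and hence $|h|\leq2t^*$.

Translate $p^*$ to the origin and dilate by $t^*$. We obtain pointed
Willmore surfaces $(M_j,p_j)$ with $v\geq0$ such that
$$|h|(p_j)=1,\qquad |h|\leq2\ \hbox{ on }B_{j/2}(p_j),\qquad
\mu\big(B_{j/2}(p_j)\big)\leq\frac{t}{j\,t^*}\leq\frac1j .$$
By \eqref{reg}, a subsequence converges smoothly, as pointed immersions, to
a complete, connected and oriented Willmore surface. The limit has $v\geq0$,
and $|h|=1$ at its base point. In the identity
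$\int\rho\,(\Delta\eta+q\eta)\,dA=\int\eta\,d\mu$ the left side passes to
the limit and the right side tends to zero. Thus $\mu=0$ on the limit, and
Proposition 1 says that it is a plane. This is a contradiction.
\hfill$\blacksquare$

\medskip For a graph we write $M(s)$ for the part lying over $D_s$, and
$m(s)=\mu(M(s))$.

\medskip\noindent{\bf Proposition 3.} {\it Let $M$ be a smooth Willmore
graph over a neighborhood of $\overline D_4$. Let $s,d>0$ satisfy
$s+2d\leq3$, and let $T\geq(N+1)/d$. Then, with an absolute constant $C_1$,}
\begin{equation}\label{upper}
\int_{M(s)}v\,d\mu\leq\frac{C_1}{d}\left(T^2+\frac{m(s+2d)}{T}\right).
\end{equation}

\noindent{\bf Proof.} Choose a smooth function $\eta=\eta(x)\geq0$ which
equals $1$ on $D_s$, has support in $D_{s+d}$, and satisfies
$|D\eta|\leq C/d$ and $|D^2\eta|\leq C/d^2$. We test \eqref{vmu} with $\eta$
and integrate the term containing $\nabla v$ by parts once more:
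\begin{equation}\label{test}
\int\eta v\,d\mu=\int\Big(-2v\langle\nabla\rho,\nabla\eta\rangle
-v\rho\,\Delta\eta+\tfrac12\rho H\langle\nabla f,\nabla\eta\rangle\Big)dA .
\end{equation}
The vector $D\eta$ is horizontal, so \eqref{basic} gives
$\langle\nabla f,\nabla\eta\rangle=-v\langle\nu,D\eta\rangle$. Thus every
term on the right of \eqref{test} contains the factor $v\,dA=dx$, and no
bound on the area of $M$ is needed. Using
$|\Delta\eta|\leq2|D^2\eta|+|H||D\eta|$ we find
\begin{equation}\label{flux}
\int_{M(s)}v\,d\mu\leq\frac Cd\int_{D_{s+d}}
\big(|\nabla H|+H^2+d^{-2}\big)\,dx .
\end{equation}

For $x\in D_3$ let $p_x$ be the point of $M$ above $x$, and define
$$\lambda(x)=\inf\big\{t\geq1\ :\ |h|\leq t\hbox{ on }B_{1/t}(p_x)\big\}.$$
These balls have compact closure, because the projection to the plane does
not increase lengths. We have $|h|\leq\lambda(x)$ on
$B_{1/\lambda(x)}(p_x)$, so by \eqref{reg}
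\begin{equation}\label{lam}
|\nabla H|+H^2\leq C\lambda^2 .
\end{equation}

Let $t\geq T$, and note that $T\geq1$. Consider the open set
$$E_t=\{x\in D_{s+d}\ :\ \lambda(x)>t\}.$$
If $x\in E_t$, then $|h|(p)>t$ at some $p\in B_{1/t}(p_x)$. The ball
$B_{N/t}(p)$ lies over the disc with center $x$ and radius $(N+1)/t$. This
radius is at most $d$, so the disc is contained in $D_{s+2d}$. By
Proposition 2, the part of $M$ over this disc has $\mu$-measure at least
$ct$. We integrate this statement over $x\in E_t$ and apply Fubini's
theorem:
$$c\,t\,|E_t|\leq\frac{\pi(N+1)^2}{t^2}\,m(s+2d).$$
Therefore $|E_t|\leq Ct^{-3}m(s+2d)$, and
\begin{equation}\label{weak}
\int_{D_{s+d}}\lambda^2dx\leq9\pi T^2+\int_T^\infty2t\,|E_t|\,dt
\leq C\left(T^2+\frac{m(s+2d)}{T}\right).
\end{equation}
Since $d^{-1}\leq T$, the inequalities \eqref{flux}, \eqref{lam} and
\eqref{weak} give \eqref{upper}. \hfill$\blacksquare$

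\section{Proof of Theorems}

When $v$ is bounded below on the support of $\mu$, the last term of
\eqref{upper} can be absorbed by a standard iteration.

\medskip\noindent{\bf Lemma 1.} {\it Let $M$ be a smooth Willmore graph over
a neighborhood of $\overline D_R$. Then}
\begin{equation}\label{apriori}
m(R/2)\leq C\,\frac{\Lambda(R)^3}{R},\qquad
\int_{M(R/4)}v\,d\mu\leq C\,\frac{\Lambda(R)^2}{R}.
\end{equation}

\noindent{\bf Proof.} Both inequalities are invariant under dilation, so we
take $R=4$ and write $\Lambda=\Lambda(4)\geq1$. On the support of $\mu$ in
$M(4)$ we have $v\geq1/\Lambda$. Put $C_2=\max\{16C_1,N+1\}$ and choose
$T=C_2\Lambda/d$ in \eqref{upper}. We obtain
$$m(s)\leq\Lambda\int_{M(s)}v\,d\mu
\leq\frac1{16}\,m(s+2d)+\frac{C\Lambda^3}{d^3}.$$
With $s=s_j=3-2^{-j}$ and $d=2^{-j-2}$ this reads
$$m(s_j)\leq\frac1{16}\,m(s_{j+1})+C\,8^j\Lambda^3,\qquad j=0,1,2,\dots$$
Hence, for every $k$,
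$$m(2)\leq16^{-k}m(3)+C\Lambda^3\sum_{j<k}2^{-j}.$$
Since $m(3)$ is finite, letting $k\to\infty$ gives $m(2)\leq C\Lambda^3$.
Now we use \eqref{upper} again, with $s=1$, $d=\frac12$ and
$T=2(N+1)\Lambda$. This gives $\int_{M(1)}v\,d\mu\leq C\Lambda^2$.
\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem 1.} Let $R\to\infty$ in the second
inequality of \eqref{apriori}, along a sequence for which
$\Lambda(R)^2/R\to0$. We get $\int_Mv\,d\mu=0$. Since $v>0$, it follows that
$\mu=0$. An entire graph is complete, so $M$ is a plane by Proposition 1.
\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem 2.} Let $t=|h|(p_0)$. If $t\leq2N/R$
there is nothing to prove. Otherwise $B_{N/t}(p_0)\subset M(R/2)$, and
\eqref{lower} and \eqref{apriori} give
$c\,t\leq m(R/2)\leq C\Lambda(R)^3/R$. \hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem 3.} By Bernstein's theorem for
minimal graphs, it is enough to show that $H\equiv0$. Suppose not. After
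replacing $f$ by $-f$ if necessary, the set $U=\{H>0\}$ is not empty. The
function $z$ of \eqref{z} satisfies $z>f$ on $U$. Since $v>0$, it tends to
$+\infty$ at every point of $\partial U$.

Fix $p\in U$ and put $b=z(p)+\frac12$. Let $\zeta=(b-z)_+$ on $U$ and
$\zeta=0$ elsewhere. Then $\zeta$ is locally Lipschitz, it vanishes near
$\partial U$, and $\zeta\leq|b|+|X|$. For $R>|b|$ let $\eta=\eta(|X|)$ equal
$1$ for $|X|\leq R$ and $0$ for $|X|\geq2R$, with $0\leq\eta\leq1$ and
$|\nabla\eta|\leq1/R$. Its support in $M$ is compact. Testing \eqref{z} with
$\eta^2\zeta$ we get
\begin{equation}\label{cacc}
\int\eta^2H^2|\nabla\zeta|^2\leq4\int H^2\zeta^2|\nabla\eta|^2
\leq36\,W(2R).
\end{equation}
Testing \eqref{z} with $\eta^2\min\{\zeta,1\}$, and then using the Schwarz
inequality and \eqref{cacc}, we get
$$\int_{\{\zeta<1\}}\eta^2H^2|\nabla\zeta|^2
\leq2\int\eta H^2|\nabla\zeta||\nabla\eta|\leq12\,\frac{W(2R)}{R}.$$
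The right side tends to zero along a sequence $R\to\infty$. As
$\zeta(p)=\frac12$, we conclude that $\nabla z(p)=0$.

Thus $z$ is constant on each component of $U$. Such a component has no
boundary point, because $z$ would tend to infinity there. Hence $U=M$ and
$z$ is a constant $z_0$, that is,
$$f<z_0,\qquad H=\frac{2v}{z_0-f}.$$
Let $S=|X-z_0e_3|^2$. We have
$$\Delta S=4+2H\langle X-z_0e_3,\nu\rangle,\qquad
f-z_0=v\langle X-z_0e_3,\nu\rangle+\tfrac12\langle\nabla S,\nabla f\rangle ,$$
and therefore
$$\Delta S+\frac{2}{z_0-f}\langle\nabla f,\nabla S\rangle=0 .$$
Since $S\geq|x|^2$, the function $S$ attains its minimum and is not
constant. This contradicts the strong maximum principle.
\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem 4.} After a rotation,
$v\geq\delta>0$. The projection $M\to\mathbb R^2$ is then a local
diffeomorphism which multiplies lengths by a factor of at least $\delta$. By
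completeness it is a covering map. So $M$ is an entire graph with
$|Df|\leq1/\delta$, and Theorem 1 applies.

For the last assertion, let $\theta(s)$ solve
$$2\theta''=-\sin\theta,\qquad\theta(0)=0,\qquad\theta'(0)=1 .$$
Then $\theta'^2=\cos\theta$, and $\theta$ oscillates periodically between
$-\pi/2$ and $\pi/2$. The complete cylinder
$$X(s,y)=\Big(\int_0^s\cos\theta,\ y,\ \int_0^s\sin\theta\Big)$$
has $H=\theta'$ and $K=0$. It satisfies $2H''=-\theta'\cos\theta=-H^3$,
which is \eqref{W}. It is not a plane, and $v=\cos\theta=H^2\geq0$.
\hfill$\blacksquare$

\end{document}
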